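\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\open}[1]{\mathopen{]}#1\mathclose{[}}

\DeclareMathOperator{\dimb}{dim_B}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
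\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Visible parts from all closed sets]
{Visible parts of fractal percolation from all closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size of visible parts of fractal percolation in $\R^d$ when its
dimension exceeds $d-1$. Conditioned on non-extinction, almost surely the
visible part from every closed set disjoint from the fractal has positive and
finite $(d-1)$-dimensional Hausdorff measure, and its covering numbers at scale
$\delta$ are of exact order $\delta^{1-d}$. For convex sets, and in particular
for hyperplanes and points, the upper bounds are uniform. The case of lines in
the plane answers a question of Arhosalo, J\"arvenp\"a\"a, J\"arvenp\"a\"a,
Rams and Shmerkin, and removes the logarithmic loss from their covering
estimate.
\end{abstract}

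\maketitle

\section{Introduction, notation and results}

\subsection{Visible parts}

Suppose that a closed set $K\subset\R^d$ emits light which travels to each
point along a shortest path. The visible part of a compact set $E$ from $K$ is
the part of $E$ that is lit. We write $[y,a]$ for the closed segment with
endpoints $y$ and $a$, and $\open{y,a}$ for the open one.

\begin{definition}\label{visibilitydef}
Let $E\subset\R^d$ be compact and let $K\subset\R^d$ be closed and non-empty.
The \textbf{visible part} of $E$ from $K$ is
\[
V_K(E)=\{a\in E\setminus K:\ \open{y,a}\cap E=\emptyset
\text{ for some }y\in K\text{ with }|a-y|=\dist(a,K)\}.
\]
\end{definition}

For an affine subspace $K$ not meeting $E$, such as a point or a hyperplane,
this is the notion studied in \cite{JJMO}. It is shown there that if
$\dimh E\le d-1$, then almost all visible parts have the same Hausdorff
dimension as $E$, while if $\dimh E>d-1$, then almost all of them have dimension
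at least $d-1$.

The matching upper bound $d-1$ holds for several special classes of sets, see
for example \cite{JJMO} and \cite{FF}. For general compact sets, T. Orponen
\cite{O1} proved the bound $d-\frac1{50d}$ in almost every direction, and this
was later lowered to $d-\frac16$, see \cite{D}. It is now known that $d-1$ is
false in general. Orponen and A. Rutar showed that the sharp bound in the plane
is $\frac32$; see \cite{HJL}, where their theorem is recalled and the sharp bound
$d-\frac12$ is derived from it, and see also \cite{O2}. In this paper we show
that fractal percolation obeys the bound $d-1$ at the level of Hausdorff
measure, with no exceptional viewpoints at all.

\subsection{Fractal percolation}

Fix integers $d,M\ge2$ and a number $0<p<1$. Let $Q_0=[0,1]^d$, and let $\QQ_n$
be the collection of closed $M$-adic subcubes of $Q_0$ of side length $M^{-n}$.
To the cubes $Q\in\bigcup_{n\ge1}\QQ_n$ attach independent random variables
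$\xi_Q$ with $\PP(\xi_Q=1)=p=1-\PP(\xi_Q=0)$. A cube $Q$ is \textbf{chosen} if
$\xi_P=1$ for all $M$-adic cubes $P$ with $Q\subset P\subsetneq Q_0$. We denote
by $\CC_n$ the collection of chosen cubes in $\QQ_n$ and by $E_n$ their union.
The fractal percolation set is
\[
E=\bigcap_{n=0}^\infty E_n.
\]
The event $E\ne\emptyset$ is called non-extinction.

The cardinalities $\#\CC_n$ form a Galton--Watson process with mean offspring
$pM^d=M^s$, where $s=d+\frac{\log p}{\log M}$. If $s>0$, then almost surely the
limit
\begin{equation}\label{GW}
W=\lim_{n\to\infty}M^{-ns}\#\CC_n
\end{equation}
exists, is finite, and is positive on non-extinction \cite[Chapter I]{AN}.
Moreover, $\dimh E=s$ almost surely on non-extinction \cite{MW}. We are
concerned with the range $s>d-1$, that is, $p>\frac1M$. For $A\subset Q_0$, let
$N_n(A)$ be the number of cubes in $\QQ_n$ that meet $A$.

The visible parts of $E$ were studied in the plane by I. Arhosalo,
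E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, M. Rams and P. Shmerkin \cite{AJJRS}.
For $p>\frac1M$ they proved the following, conditioned on non-extinction.
\begin{itemize}
\item Almost surely, the visible parts from all lines and points not meeting
$E$ have Hausdorff and box dimension $1$. Their covering numbers $N_n$ are
eventually at most $a_nM^n$, where $a_n$ is any given sequence with
$a_n/n\to\infty$ in the case of lines, and with $a_n/n^2\to\infty$ in the case
of points.
\item For each \emph{fixed} line not meeting $E$, the visible part almost surely
has positive and finite length. For each fixed point not in $E$ it almost surely
has $\sigma$-finite length, and finite length if neither coordinate of the
point lies in $[0,1]$.
\end{itemize}
They left open whether the null event on which the length is infinite depends on
the line. The dimension statement for lines has recently been carried over to an
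affine version of the planar model by E. Kuure, M. Myllyoja and
A. Py\"or\"al\"a \cite{KMP}. We are not aware of an earlier improvement of the
covering and length estimates above, or of a version of them for $d\ge3$.

\subsection{Statement of results}

We write $\HH^{d-1}$ for the $(d-1)$-dimensional Hausdorff measure and $\LL^k$
for the Lebesgue outer measure on $\R^k$. All results hold for every $d\ge2$ and
$M\ge2$.

\begin{theorem}\label{allsets}
Let $\frac1M<p<1$. Conditioned on non-extinction, almost surely
\[
0<\HH^{d-1}(V_K(E))<\infty
\]
and
\[
0<\liminf_{n\to\infty}\frac{N_n(V_K(E))}{M^{n(d-1)}}
\le\limsup_{n\to\infty}\frac{N_n(V_K(E))}{M^{n(d-1)}}<\infty
\]
simultaneously for all non-empty closed sets $K\subset\R^d$ not meeting $E$. In
particular, $\dimh V_K(E)=\dimb V_K(E)=d-1$ for all such $K$.
\end{theorem}

Taking $d=2$ and letting $K$ be a line, we see that a single null event serves
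for all lines, which answers the question from \cite{AJJRS}. The factors $a_n$
are replaced by a constant, and this is best possible.

For convex $K$ the upper bounds do not depend on $K$, and $K$ may even meet $E$.

\begin{theorem}\label{convex}
Let $\frac1M<p<1$. There are constants $C<\infty$ and $0<\gamma<1$, depending
only on $d$, $M$ and $p$, and a random variable $T\ge0$ with
$\EE(e^{T/C})<\infty$, such that almost surely the following holds. For all
non-empty closed convex sets $K\subset\R^d$,
\begin{equation}\label{convexcover}
N_n(V_K(E))\le(C+T\gamma^n)M^{n(d-1)}\quad\text{for all }n\ge1,
\end{equation}
and
\begin{equation}\label{convexregular}
\HH^{d-1}(V_K(E)\cap B(x,r))\le Cr^{d-1}
\quad\text{for all }x\in\R^d\text{ and }r>0.
\end{equation}
\end{theorem}

Convexity cannot be dropped here. For general sets we determine the exact rate
at which the measure can blow up as $K$ approaches $E$.

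\begin{theorem}\label{distance}
Let $\frac1M<p<1$. Conditioned on non-extinction, almost surely there are
$0<c_1\le c_2<\infty$, depending on $E$, such that for all $0<r\le1$
\[
c_1r^{d-1-s}\le\sup\{\HH^{d-1}(V_K(E)):K\ne\emptyset\text{ is closed and }
\dist(K,E)\ge r\}\le c_2r^{d-1-s}.
\]
\end{theorem}

The upper bounds come from a result on families of segments. We identify
$\sigma=(y,z)\in\R^{2d}$ with the oriented segment $\sigma(t)=(1-t)y+tz$,
$0\le t\le1$. A point $a\in E$ is \textbf{visible along} $\sigma$ if
$a\in[y,z]$, $a\ne y$ and $\open{y,a}\cap E=\emptyset$. For
$\Sigma\subset\R^{2d}$, let $V(\Sigma)$ be the set of points of $E$ which are
visible along some $\sigma\in\Sigma$. The visible point need not depend
continuously on $\sigma$. Nevertheless, on $(d-1)$-parameter Lipschitz families
it obeys the same measure estimate as a Lipschitz function of $\sigma$ would.

\begin{theorem}\label{segments}
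Let $\frac1M<p<1$. There is a constant $C<\infty$, depending only on $d$, $M$
and $p$, such that almost surely
\[
\HH^{d-1}\bigl(V(g(A))\bigr)\le C\Lip(g)^{d-1}\LL^{d-1}(A)
\]
simultaneously for all sets $A\subset\R^{d-1}$ and all Lipschitz maps
$g\colon A\to\R^{2d}$.
\end{theorem}

In particular, every piece of a visible part from a hyperplane has the same
measure as its shadow, up to a deterministic factor. Here $\Pi_\ell$ denotes the
orthogonal projection onto $\ell$.

\begin{corollary}\label{shadow}
Let $\frac1M<p<1$. There is a constant $C<\infty$, depending only on $d$, $M$
and $p$, such that almost surely
\[
\HH^{d-1}(\Pi_\ell(A))\le\HH^{d-1}(A)\le C\,\HH^{d-1}(\Pi_\ell(A))
\]
for all affine hyperplanes $\ell$ and all sets $A\subset V_\ell(E)$.
\end{corollary}

\subsection{Notation and organization}

From now on $d$, $M$ and $p\in(\frac1M,1)$ are fixed. For non-negative
quantities we write $x=O(y)$, or equivalently $y=\Omega(x)$, if $x\le Cy$ with a
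deterministic constant $C$ depending only on $d$, $M$ and $p$.

Given $M$-adic cubes $Q'\subset Q$, we say that $Q'$ is \textbf{chosen from} $Q$
if $\xi_P=1$ for all $M$-adic cubes $P$ with $Q'\subset P\subsetneq Q$. The
cubes chosen from $Q$ define a limit set $E^Q\subset Q$, which is a scaled copy
of $E$ in distribution. For every $n$ we have $E=\bigcup_{Q\in\CC_n}E^Q$.

From \cite{AJJRS} we take the idea of a \emph{block}, a cube that is opaque
except near its boundary, and of counting the chosen cubes that a ray meets
before the first block. Our argument differs from theirs in two ways. First,
they deal with rays passing near the boundaries of cubes through an analysis of
corners, with constants that degenerate near the coordinate directions. We
instead charge each visible point to the last scale at which it lies well inside
its cube. Since $p<1$, the points that stay near the boundary for many scales
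are few, whatever the direction. Second, they bound the count along each ray
separately, and a union bound over rays then costs a factor $n$. We bound the
total count along a connected family of rays. There are only exponentially many
discretised families of a given size, so the union bound costs only a constant
factor, as in the theory of greedy lattice animals \cite{CGGK}.

Section~\ref{lemmassection} contains the probabilistic lemmas. In
Section~\ref{segmentssection} we prove Theorem~\ref{segments} and
Corollary~\ref{shadow}, and in Section~\ref{setssection} we prove
Theorems~\ref{allsets}, \ref{convex} and \ref{distance}.

\section{Technical lemmas}\label{lemmassection}

We first show that $E$ is opaque with positive probability. This is a variant of
the projection theorems of Rams and K. Simon \cite{RS} and of Simon and
L. V\'ag\'o \cite{SV}; see also \cite{SS}. We need it for all directions at
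once, so we give a proof. It follows the scheme used in the last section of
\cite{AJJRS}.

\begin{proposition}\label{opaque}
For every $\eps>0$, with positive probability $E$ meets every closed segment of
length $\eps$ contained in $Q_0$.
\end{proposition}

By compactness, $E$ has this property if and only if every $E_n$ has it, so the
event is measurable.

Call a line \textbf{steep} if it can be parametrised as
$\ell(t)=(\alpha+t\beta,t)$, where $\alpha,\beta\in\R^{d-1}$ and $|\beta_i|\le1$
for all $i$. Given an $M$-adic cube $Q=Q'\times I$ with $I\subset\R$, divide $I$
into $d$ closed intervals of equal length. We say that a steep line $\ell$
\textbf{crosses} $Q$ if $\ell(J)\subset Q$ for one of these intervals $J$. We
need two claims about this notion.

\smallskip

\noindent\textbf{Claim 1}. Let $\ell$ be steep, let $Q$ be an $M$-adic cube, and
let $I$ be an $M$-adic interval of length $M^{-n}$ with $\ell(I)\subset Q$. Then
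$\ell$ crosses a cube in $\QQ_n$ of the form $P'\times I$ which is contained in
$Q$.

\begin{proof}[Proof of Claim 1]
Each of the first $d-1$ coordinates of $\ell(t)$ varies by at most $M^{-n}$ on
$I$. If it is not constant, it therefore takes a value in $M^{-n}\mathbb Z$ at
most once in the interior of $I$. This gives at most $d-1$ exceptional times,
and one of the $d$ equal parts $J$ of $I$ has none of them in its interior. On
$J$, each of these coordinates stays in one closed $M$-adic interval of length
$M^{-n}$, which can be taken inside the corresponding side of $Q$.
\end{proof}

\noindent\textbf{Claim 2}. As $\ell$ ranges over all steep lines, the collection
of cubes in $\QQ_0\cup\dots\cup\QQ_n$ crossed by $\ell$ takes $O(M^{4n(d-1)})$
different values.

\begin{proof}[Proof of Claim 2]
Since cubes are convex, the collection is determined by the signs (positive,
negative or zero) of the numbers $\alpha_i+t\beta_i-c$, where $1\le i\le d-1$,
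$t\in(dM^n)^{-1}\mathbb Z\cap[0,1]$ and $c\in M^{-n}\mathbb Z\cap[0,1]$. For
each $i$ these are $O(M^{2n})$ affine functions of $(\alpha_i,\beta_i)\in\R^2$,
and $N$ affine functions on the plane have $O(N^2)$ sign patterns.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{opaque}]
Since $pM>1$, we can fix $h$ so large that $m=\lfloor M^h/d\rfloor-1$ satisfies
$mp^h\ge4$. If $\ell$ crosses $Q\in\QQ_n$, then the corresponding interval $J$
contains at least $m$ intervals of the $M$-adic grid of mesh $M^{-n-h}$. By
Claim 1, $\ell$ crosses at least $m$ subcubes of $Q$ in $\QQ_{n+h}$.

Let $A_k$ be the event that every steep line crossing $Q_0$ crosses at least
$2^k$ cubes in $\CC_{kh}$. Condition on the construction up to level $kh$,
suppose that $A_k$ holds, and fix a steep line crossing $Q_0$. Select $2^k$
crossed cubes in $\CC_{kh}$, and select $m$ crossed cubes of $\QQ_{(k+1)h}$
inside each of them. The numbers of chosen cubes in these $2^k$ groups are
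independent, take values in $[0,m]$ and have mean $mp^h\ge4$. By Hoeffding's
inequality \cite{H}, their sum is less than $2^{k+1}$ with probability at most
$\exp(-8\cdot2^k/m^2)$. By Claim 2, the conditional probability that $A_{k+1}$
fails is thus at most
\[
\eta_k=O\bigl(M^{4(k+1)h(d-1)}\bigr)\exp(-8\cdot2^k/m^2).
\]
Choose $k_0$ with $\sum_{k\ge k_0}\eta_k\le\frac12$. The event
$\CC_{k_0h}=\QQ_{k_0h}$ has positive probability and implies $A_{k_0}$, because
$m\ge2$. Given this event, all the $A_k$ with $k\ge k_0$ hold with probability
at least $\frac12$. By compactness, we conclude that with positive probability
$E$ meets every steep line crossing $Q_0$.

Now choose $n$ with $2M^{-n}\le\eps/\sqrt d$. By independence, with positive
probability $\CC_n=\QQ_n$ and, for each $P\in\QQ_n$, the set $E^P$ meets every
steep line crossing $P$. Suppose that this happens. A segment of length $\eps$
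in $Q_0$ which lies on a steep line $\ell$ contains $\ell(I)$ for some $M$-adic
interval $I$ of length $M^{-n}$. By Claim 1, $\ell$ crosses a cube
$P=P'\times I\in\QQ_n$. Hence $\ell$ meets $E^P\subset E$, and it does so in
$\ell(I)$.

Thus the increasing event that $E$ meets all segments of length $\eps$ in $Q_0$
lying on steep lines has positive probability. Every line becomes steep after a
permutation of the coordinates. The proposition follows by symmetry and the FKG
inequality \cite[Theorem 2.4]{G}, which says that increasing events are
positively correlated.
\end{proof}

From now on we perform $L$ steps of the construction at a time. Using $p<1$, fix
$L$ so large that $2dp^L\le\frac14$, and set
\[
b=M^L\quad\text{and}\quad\rho=\tfrac12b^{d-1}.
\]
Since $p^L>1/b$, we have $b>8d$, and so $\rho\ge8$. The cubes in $\QQ_{kL}$ are
said to be of \textbf{generation} $k$; their side length is $b^{-k}$. The
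\textbf{children} of such a cube $Q$ are its $b^d$ subcubes of generation $k+1$.
A child is \textbf{outer} if it meets $\partial Q$ and \textbf{inner} otherwise.
There are at most $2db^{d-1}$ outer children, so the expected number of outer
children chosen from $Q$ is at most
\begin{equation}\label{outermean}
2db^{d-1}p^L\le\tfrac12\rho.
\end{equation}

Let $\ZZ_0(Q)$ be the collection of all children chosen from $Q$. Inductively,
let $\ZZ_{j+1}(Q)$ consist of those cubes that are outer children of some
$P\in\ZZ_j(Q)$ and are chosen from $P$. The \textbf{weight} of $Q$ is
\[
w(Q)=\sup_{j\ge0}\rho^{-j}\#\ZZ_j(Q).
\]

\begin{lemma}\label{weights}
For all $t>0$ we have $\PP(w(Q)>t)\le\exp(1-b^{-d}t)$.
\end{lemma}

\begin{proof}
Let $X$ be the number of outer children chosen from a given cube. Since
$X\le b^d$ and $e^x\le1+2x$ on $[0,1]$, inequality \eqref{outermean} gives
$\EE(e^{uX})\le e^{u\rho}$ for $0\le u\le b^{-d}$. Given
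$\ZZ_0(Q),\dots,\ZZ_j(Q)$, the number $\#\ZZ_{j+1}(Q)$ is a sum of $\#\ZZ_j(Q)$
independent copies of $X$. Taking $u=b^{-d}\rho^{-j-1}$, we see that
\[
Y_j=\exp\bigl(b^{-d}\rho^{-j}\#\ZZ_j(Q)\bigr)
\]
is a supermartingale. As $Y_0\le e$, the lemma follows from the maximal
inequality for non-negative supermartingales.
\end{proof}

Let $Q$ be a cube of generation $k$, and write $\delta=b^{-k}$. We call $Q$ a
\textbf{block} if $E^Q$ meets every closed segment of length $\frac\delta{8b}$
contained in $Q$. Let $\chi(Q)$ be the indicator of this event. By
Proposition~\ref{opaque}, its probability is a constant $q>0$. The pairs
$(w(Q),\chi(Q))$, $Q\in\QQ_{kL}$, are independent of each other and of
$\CC_{kL}$, and their common distribution does not depend on $k$. We also put
\[
\core(Q)=\{x\in Q:\dist(x,\partial Q)\ge\tfrac\delta{2b}\}.
\]

Next we discretise the space of segments. A \textbf{$k$-cell} is a closed cube of
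the grid $b^{-k-2}\mathbb Z^{2d}$ in $\R^{2d}$. Let $\sigma_c$ be the segment
given by the centre of a $k$-cell $c$. Then
\begin{equation}\label{close}
\|\sigma(t)-\sigma_c(t)\|_\infty\le\frac\delta{4b}
\quad\text{for all }\sigma\in c\text{ and }0\le t\le1.
\end{equation}
The \textbf{list} of $c$ consists of the cubes in $\CC_{kL}$ whose cores are met
by $\sigma_c$. These cores are disjoint and convex, so we may order the list
according to the times at which $\sigma_c$ visits them. Note that the list
depends only on $c$ and $\CC_{kL}$. Let $\XX(c)$ be the initial part of the list
up to and including the first block, or the whole list if it contains no block.

\begin{lemma}\label{hidden}
Let $c$ be a $k$-cell and let $a$ be visible along some $\sigma\in c$. If $a$
lies in an inner child of $Q\in\CC_{kL}$, then $Q\in\XX(c)$.
\end{lemma}

\begin{proof}
Write $\sigma=(y,z)$ and $a=\sigma(t)$. Since
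$\dist(a,\partial Q)\ge\frac\delta b$, inequality \eqref{close} gives
$\sigma_c(t)\in\core(Q)$. Thus $Q$ is in the list of $c$.

Suppose that a block $P$ precedes $Q$ in the list. Then
$\sigma_c(t')\in\core(P)$ for some $t'<t$. By \eqref{close}, the point
$\sigma(t')$ lies in $P$ at distance at least $\frac\delta{4b}$ from
$\partial P$. On the other hand $a\notin P$, since $a$ is an interior point of
$Q$. Hence $\open{\sigma(t'),a}$ contains a closed segment of length
$\frac\delta{8b}$ lying in $P$. This segment meets $E^P$, and $E^P\subset E$
because $P$ is chosen. This contradicts $\open{y,a}\cap E=\emptyset$.
\end{proof}

For a finite family $\cA$ of $k$-cells, define
\[
\XX(\cA)=\bigcup_{c\in\cA}\XX(c)\quad\text{and}\quad
w(\cA)=\sum_{Q\in\XX(\cA)}w(Q).
\]
The next lemma is the main probabilistic estimate. The lists of different cells
are allowed to overlap in any way.

\begin{lemma}\label{exploration}
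There is $\lambda>0$, depending only on $d$, $M$ and $p$, such that for every
$k\ge0$ and every deterministic finite family $\cA$ of $k$-cells
\[
\EE\bigl(e^{\lambda w(\cA)}\bigr)\le(4/q)^{\#\cA}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{weights} and dominated convergence, we can choose $\lambda>0$ such
that
\[
\EE\bigl(e^{\lambda w(Q)}\bigr)\le2\quad\text{and}\quad
\EE\bigl(e^{\lambda w(Q)}(1-\chi(Q))\bigr)\le1-\tfrac q2.
\]
Then $U(Q)=e^{\lambda w(Q)}(q/4)^{\chi(Q)}$ satisfies
$\EE(U(Q))\le1-\frac q2+2\cdot\frac q4=1$.

Condition on $\CC_{kL}$, so that all lists are fixed. Treat the cells of $\cA$
one after another. For each cell, go through its list in order. On reaching a
cube $Q$, reveal the pair $(w(Q),\chi(Q))$, unless it has been revealed already.
Pass to the next cell as soon as the current cube is a block or the list is
exhausted.

Whether another cube is revealed, and which one, is determined by the pairs
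revealed so far. Hence each newly revealed pair is independent of the past and
has the common distribution. The product of $U(Q)$ over the cubes revealed so
far is therefore a supermartingale. It starts from $1$ and stops after at most
$\#\QQ_{kL}$ steps, when the revealed cubes are exactly those in $\XX(\cA)$.
Consequently
\[
\EE\Bigl(\prod_{Q\in\XX(\cA)}U(Q)\Bigr)\le1.
\]
Each $\XX(c)$ contains at most one block, so $\XX(\cA)$ contains at most $\#\cA$
blocks. Thus the product is at least $e^{\lambda w(\cA)}(q/4)^{\#\cA}$.
\end{proof}

Two $k$-cells are adjacent if they intersect. A non-empty family of $k$-cells is
\textbf{connected} if it is connected with respect to this relation.

\begin{lemma}\label{animals}
For every positive integer $R$ there is a random variable $\tau_R\ge0$ with
$\EE(e^{\tau_R})<\infty$ such that
\[
w(\cA)=O(\#\cA+k+\tau_R)
\]
for all $k\ge0$ and all connected families $\cA$ of $k$-cells contained in
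$[-R,R]^{2d}$. The implicit constant does not depend on $R$.
\end{lemma}

\begin{proof}
A cell has fewer than $3^{2d}$ neighbours. A connected family of $m$ cells is
the range of a walk with $2(m-1)$ steps, obtained by going round a spanning
tree. So there are at most $(2Rb^{k+2})^{2d}9^{2dm}$ connected families of $m$
$k$-cells in $[-R,R]^{2d}$. Define $\kappa$ by
$e^\kappa=2\max\{b^{2d},4\cdot9^{2d}/q\}$, and put
\[
S_R=\sum_{k\ge0}\sum_{\cA}\exp\bigl(\lambda w(\cA)-\kappa(\#\cA+k)\bigr),
\]
where the inner sum is over all connected families of $k$-cells in
$[-R,R]^{2d}$. By Lemma~\ref{exploration},
\[
\EE(S_R)\le(2Rb^2)^{2d}\sum_{k\ge0}\sum_{m\ge1}2^{-k-m}<\infty.
\]
Let $\tau_R=\log(1+S_R)$. Each term of the sum is at most $e^{\tau_R}$, whence
$\lambda w(\cA)\le\kappa(\#\cA+k)+\tau_R$.
\end{proof}

\section{Visible parts along segments}\label{segmentssection}

In this section we prove the following covering estimate, and deduce
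Theorem~\ref{segments} and Corollary~\ref{shadow} from it. Set
$\gamma=2^{-1/L}$ and
\[
T_R=1+\tau_R+w(Q_0).
\]
By Lemmas~\ref{weights} and \ref{animals} and the Cauchy--Schwarz inequality,
$\EE(\exp(\frac14b^{-d}T_R))<\infty$. In particular, almost surely $T_R<\infty$
for all $R$. We assume this for the rest of the paper.

\begin{proposition}\label{covering}
Let $R$ be a positive integer, let $A\subset[0,1]^{d-1}$, and let
$g\colon A\to[-R,R]^{2d}$ be $\Lambda$-Lipschitz. Then for all $n\ge1$
\[
N_n\bigl(V(g(A))\bigr)=O\bigl((\Lambda^{d-1}+T_R\gamma^n)M^{n(d-1)}\bigr).
\]
In particular, $\HH^{d-1}(V(g(A)))=O(\Lambda^{d-1})$.
\end{proposition}

\begin{proof}
Extend $g$ to $[0,1]^{d-1}$ by Kirszbraun's theorem, and compose it with the
nearest point projection onto $[-R,R]^{2d}$. This does not increase the
Lipschitz constant, so we may assume that $A=[0,1]^{d-1}$. Then $\Sigma=g(A)$ is
connected.

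Let $\cA_k$ be the family of $k$-cells in $[-R,R]^{2d}$ which meet $\Sigma$. It
covers $\Sigma$ and is connected. Divide $A$ into
$\lceil1+\Lambda b^k\rceil^{d-1}$ equal cubes. The image of each has diameter
$O(b^{-k})$ and meets $O(1)$ cells. Hence
$\#\cA_k=O(1+\Lambda^{d-1}b^{k(d-1)})$, and Lemma~\ref{animals} gives
\begin{equation}\label{weightbound}
w(\cA_k)=O\bigl(\Lambda^{d-1}b^{k(d-1)}+k+T_R\bigr)\quad\text{for all }k\ge0.
\end{equation}

Fix $m\ge1$ and $a\in V(\Sigma)$. Take a chosen cube $Q_m$ of generation $m$
containing $a$, and let $Q_0\supset Q_1\supset\dots\supset Q_m$ be its ancestors
in the successive generations. There are two possibilities.

If $Q_{k+1}$ is an outer child of $Q_k$ for all $0\le k<m$, then
$Q_m\in\ZZ_{m-1}(Q_0)$. Otherwise, let $k<m$ be the largest index such that
$Q_{k+1}$ is an inner child of $Q_k$. Then $Q_k\in\XX(\cA_k)$ by
Lemma~\ref{hidden}, and $Q_m\in\ZZ_{m-1-k}(Q_k)$ by the maximality of $k$.

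By the definition of the weights, it follows that $V(\Sigma)$ is covered by at
most
\[
\rho^{m-1}w(Q_0)+\sum_{k=0}^{m-1}\rho^{m-1-k}w(\cA_k)
\]
cubes of generation $m$. Each of these meets at most $3^d$ cubes of the same
generation. Now insert \eqref{weightbound}. Since
\[
\sum_{k=0}^{m-1}\rho^{m-k}b^{k(d-1)}=b^{m(d-1)}\sum_{k=0}^{m-1}2^{k-m}
\le b^{m(d-1)}
\]
and $\sum_{k\ge0}\rho^{-k}(k+T_R)=O(T_R)$, we obtain
\[
N_{mL}(V(\Sigma))=O\bigl(\Lambda^{d-1}b^{m(d-1)}+T_R\rho^m\bigr)
=O\bigl((\Lambda^{d-1}+T_R2^{-m})b^{m(d-1)}\bigr).
\]
For general $n$, take $m=\lceil n/L\rceil$ and use $N_n\le N_{mL}$, $b^m\le bM^n$
and $2^{-m}\le\gamma^n$. The last assertion follows because
\begin{equation}\label{measurebycover}
\HH^{d-1}(X)=O\Bigl(\liminf_{n\to\infty}M^{-n(d-1)}N_n(X)\Bigr)
\end{equation}
for every $X\subset Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{segments}]
Given $\eps>0$, cover $A$ by countably many cubes $P_i\subset\R^{d-1}$ whose
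side lengths $r_i$ satisfy $\sum_ir_i^{d-1}\le\LL^{d-1}(A)+\eps$. The set
$g(A\cap P_i)$ is bounded, and it is the image of a subset of $[0,1]^{d-1}$
under a map with Lipschitz constant at most $r_i\Lip(g)$. By
Proposition~\ref{covering},
\[
\HH^{d-1}\bigl(V(g(A\cap P_i))\bigr)=O\bigl(\Lip(g)^{d-1}r_i^{d-1}\bigr),
\]
with a constant that does not depend on $R$, and hence not on $i$. Sum over $i$
and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{shadow}]
The first inequality holds because $\Pi_\ell$ is $1$-Lipschitz. For the second,
let $\nu$ be a unit normal of $\ell$, let $D=\max_{x\in Q_0}\dist(x,\ell)$, and
define $g_\pm(y)=(y,y\pm D\nu)$ for $y\in\ell$. These maps are
$\sqrt2$-Lipschitz, and
\[
A\subset V\bigl(g_+(\Pi_\ell(A))\bigr)\cup V\bigl(g_-(\Pi_\ell(A))\bigr).
\]
Identify $\ell$ isometrically with $\R^{d-1}$ and apply Theorem~\ref{segments}.
\end{proof}

\section{Visible parts from closed sets}\label{setssection}

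Throughout this section $K$ is a non-empty closed set and $f(x)=\dist(x,K)$. The
function $f$ is $1$-Lipschitz. If $y$ is a nearest point of $K$ to $x\notin K$
and $u=(x-y)/|x-y|$, then $f(y+tu)=t$ for $0\le t\le f(x)$. If $K$ is convex,
this holds for all $t\ge0$.

To apply Proposition~\ref{covering}, we need to know that the light rays form
Lipschitz families, however irregular $K$ is. This is a version of a fact about
transport rays which is well known in optimal transport, see \cite{CFM}. For
$t\ge r>0$, let
\[
G(r,t)=\{(z,u)\in\R^d\times S^{d-1}:
f(z-ru)=t-r\text{ and }f(z+ru)=t+r\}.
\]

\begin{lemma}\label{rays}
Let $U\subset\R^d$ have diameter at most $\frac r4$. Then the family of segments
\[
\{(z-ru,z+2ru):(z,u)\in G(r,t)\text{ and }z\in U\}
\]
is the image of a subset of $[0,1]^{d-1}$ under an $O(r)$-Lipschitz map.
\end{lemma}

\begin{proof}
Let $(z,u),(z',u')\in G(r,t)$ and $v=z-z'$. Comparing the values of $f$ at
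$z\pm ru$ and $z'\mp ru'$ gives $|v\pm r(u+u')|\ge2r$ for both signs. Squaring,
and using $|u+u'|^2=4-|u-u'|^2$, we get
\begin{equation}\label{rayinequality}
r^2|u-u'|^2+2r|\langle v,u+u'\rangle|\le|v|^2.
\end{equation}
We may assume that there is $(z_0,u_0)\in G(r,t)$ with $z_0\in U$. If
$z,z'\in U$, then \eqref{rayinequality} shows that $u$ and $u'$ are within
$\frac14$ of $u_0$, and that
\[
2|\langle v,u_0\rangle|\le|\langle v,u+u'\rangle|+\tfrac12|v|
\le\tfrac18|v|+\tfrac12|v|\le|v|.
\]
Let $\Pi$ be the orthogonal projection onto $u_0^\perp$. Then
$|\Pi(v)|\ge\frac12|v|$, and by \eqref{rayinequality} again
\[
|z-z'|+r|u-u'|\le2|v|\le4|\Pi(z)-\Pi(z')|.
\]
Thus the segment $(z-ru,z+2ru)$ is an $O(1)$-Lipschitz function of $\Pi(z)$.
Since $\Pi(U)$ lies in a $(d-1)$-dimensional cube of side length $r$, the lemma
follows by rescaling.
\end{proof}

\begin{lemma}\label{local}
Let $0<r\le1$, and let $X\subset V_K(E)$ be contained in a cube of side length
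$r$. Assume that $K$ is convex or that $f\ge2r$ on $X$. Then for all $n\ge1$
\[
N_n(X)=O\bigl((r^{d-1}+T_4\gamma^n)M^{n(d-1)}\bigr).
\]
In particular, $\HH^{d-1}(X)=O(r^{d-1})$.
\end{lemma}

\begin{proof}
Let $a\in X$, let $y$ be as in Definition~\ref{visibilitydef}, and put
$u=(a-y)/|a-y|$. If $f(a)\ge2r$, let $t$ be the integer multiple of $r$ with
$r\le f(a)-t<2r$; then $t\ge r$. If $f(a)<2r$, in which case $K$ is convex, let
$t=r$. Put $z=y+tu$.

In both cases $(z,u)\in G(r,t)$, and $a=z+(f(a)-t)u$ with $-r<f(a)-t<2r$. As
$\open{z-ru,a}\subset\open{y,a}$, the point $a$ is visible along the segment
$(z-ru,z+2ru)$. The endpoints of this segment are within $3r$ of $a$, so they
lie in $[-4,4]^d$.

As $a$ ranges over $X$, the number $t$ takes $O(1)$ values, because $f$ is
$1$-Lipschitz. The points $z$ stay within $2r$ of $X$, so they are covered by
$O(1)$ sets of diameter $\frac r4$. By Lemma~\ref{rays}, the segments that occur
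form $O(1)$ families, each of which is an $O(r)$-Lipschitz image of a subset of
$[0,1]^{d-1}$. Apply Proposition~\ref{covering} with $R=4$ to each family, and
use \eqref{measurebycover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Lemma~\ref{local} with $r=1$ and $X=V_K(E)$ gives \eqref{convexcover}, with $T$
a constant multiple of $T_4$. It also gives $\HH^{d-1}(V_K(E))=O(1)$, which
implies \eqref{convexregular} for $r\ge\frac12$. For $r<\frac12$, apply the
lemma to a cube of side length $2r$ containing $B(x,r)$.
\end{proof}

For the lower bounds we use a law of large numbers. Consider a property of cubes
$Q$ which depends only on the construction inside $Q$, and which has the same
probability $q'>0$ for all cubes of all generations.

\begin{lemma}\label{many}
Conditioned on non-extinction, almost surely at least $\frac{q'}2\#\CC_{kL}$
cubes in $\CC_{kL}$ have the property, for all large enough $k$.
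\end{lemma}

\begin{proof}
Given $\CC_{kL}$, the number of such cubes is binomial with parameters
$\#\CC_{kL}$ and $q'$. By Chebyshev's inequality, the probability that
$\#\CC_{kL}\ge k^2$ and the bound fails is at most $4/(q'k^2)$. By \eqref{GW},
almost surely on non-extinction $\#\CC_{kL}\ge k^2$ for all large $k$. The
Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allsets}]
Fix a realisation in which all $T_R$ are finite and there are chosen blocks of
arbitrarily large generation. By Lemma~\ref{many}, this is almost sure on
non-extinction. The rest of the proof is deterministic. Let $K$ be disjoint from
$E$, so that $D=\dist(K,E)>0$.

We begin with the upper bounds. Let $j\ge0$ be any integer with $2M^{-j}\le D$.
Applying Lemma~\ref{local} with $r=M^{-j}$ to the sets $V_K(E)\cap Q$,
$Q\in\CC_j$, gives
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac{N_n(V_K(E))}{M^{n(d-1)}}
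=O\bigl(M^{-j(d-1)}\#\CC_j\bigr)<\infty.
\end{equation}
By \eqref{measurebycover}, the same bound holds for $\HH^{d-1}(V_K(E))$.

For the lower bounds, take a chosen block $Q$ of diameter less than $D$. Since
$Q$ meets $E$, it does not meet $K$. For each $x\in\core(Q)$ select a nearest
point $y=y(x)\in K$. As $y\notin Q$ and $Q$ is a block, $\open{y,x}$ meets $E$.
Let $a=a(x)$ be the point of $E\cap[y,x]$ closest to $y$. Then $y$ is a nearest
point of $K$ to $a$, and so $a\in V_K(E)$.

Put $H=(D+\sqrt d)/D$. We claim that for all $x,x'\in\core(Q)$
\begin{equation}\label{focusing}
|x-x'|\le2H|a(x)-a(x')|+|f(x)-f(x')|.
\end{equation}
Write $y'=y(x')$ and $a'=a(x')$, and let $\theta=f(a)/f(x)$ and
$\theta'=f(a')/f(x')$. Then $1/H\le\theta\le1$, because $f\ge D$ on $E$ and
$f\le D+\sqrt d$ on $Q_0$. From $a=\theta x+(1-\theta)y$ and
$a'=\theta'x'+(1-\theta')y'$ we get
\[
a-a'=\theta(x-x')+(1-\theta)(y-y')+(\theta-\theta')(x'-y').
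\]
Adding the inequalities $|x-y|^2\le|x-y'|^2$ and $|x'-y'|^2\le|x'-y|^2$ gives
$\langle x-x',y-y'\rangle\ge0$. Taking the inner product of the last display
with $x-x'$ therefore yields
\[
\theta|x-x'|\le|a-a'|+|\theta-\theta'|f(x').
\]
Moreover,
\[
|\theta-\theta'|f(x')=|\theta f(x')-f(a')|
\le\theta|f(x')-f(x)|+|f(a)-f(a')|\le\theta|f(x')-f(x)|+|a-a'|.
\]
Combining the two estimates and dividing by $\theta$ proves \eqref{focusing}.

Now cover $V_K(E)$ by countably many sets $U_i$ of diameter at most $r_i$, where
$0<r_i\le\sqrt d$. The range of $f$ on $Q$ is covered by $O(1/r_i)$ intervals of
length $r_i$. By \eqref{focusing}, the set $\{x\in\core(Q):a(x)\in U_i\}$ is
then covered by $O(1/r_i)$ sets of diameter at most $3Hr_i$. Hence
\[
0<\LL^d(\core(Q))=O\Bigl(H^d\sum_ir_i^{d-1}\Bigr).
\]
So $\sum_ir_i^{d-1}$ is bounded below by a positive number which does not depend
on the cover. This shows that $\HH^{d-1}(V_K(E))>0$. Applied to the cover by the
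cubes of $\QQ_n$ meeting $V_K(E)$, it gives the lower bound for $N_n(V_K(E))$.
\end{proof}

\begin{remark}
The point $a(x)$ above lies in the open segment $\open{y,x}$, so $y$ is its only
nearest point in $K$. Theorem~\ref{allsets} therefore remains true if
Definition~\ref{visibilitydef} is changed to require $\open{y,a}\cap E=\emptyset$
for \emph{every} nearest point $y$.
\end{remark}

We end with the dependence on the distance from $K$ to $E$.

\begin{proof}[Proof of Theorem~\ref{distance}]
Let $\dist(K,E)\ge r$, and let $j$ be the smallest integer with $2M^{-j}\le r$.
By \eqref{GW}, $W^*=\sup_nM^{-ns}\#\CC_n$ is almost surely finite. Then
\eqref{upper} and \eqref{measurebycover} give
\[
\HH^{d-1}(V_K(E))=O\bigl(W^*M^{j(s-d+1)}\bigr)=O(W^*r^{d-1-s}),
\]
which is the upper bound.

The supremum in the theorem is non-increasing in $r$, and it is positive for
$r=1$ by Theorem~\ref{allsets}. So it is enough to prove the lower bound for
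small $r$. For a cube $Q$ of generation $k$, let $Q^*$ be a child containing the
centre of $Q$, in the same relative position for all $Q$. We call $Q$
\textbf{lonely} if $Q^*$ is the only child chosen from $Q$, and $Q^*$ is a block.
Since $p<1$, this has positive probability, which is the same for all $Q$.

Write $\delta=b^{-k}$, and let $y_Q$ be the centre of $Q^*$ translated by
$\frac\delta b$ along the first coordinate axis. Then
$\dist(y_Q,Q^*)=\frac\delta{2b}$. Since $b>8d$, every point of $Q^*$ is within
$\frac\delta8$ of $y_Q$, and both $Q^*$ and $y_Q$ lie in $Q$ at distance more
than $\frac\delta4$ from $\partial Q$. Define
\[
K_k=\{y_Q:Q\in\CC_{kL}\text{ is lonely}\}.
\]
By Lemma~\ref{many} and \eqref{GW}, almost surely on non-extinction
$\#K_k=\Omega(W\delta^{-s})$ for all large $k$.

Let $Q\in\CC_{kL}$ be lonely. The part of $E$ in the interior of $Q$ is
$E^{Q^*}$, which shows that $\dist(K_k,E)\ge\frac\delta{2b}$. The other points
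of $K_k$ lie outside $Q$, so $y_Q$ is the nearest point of $K_k$ to every point
of $Q^*$. Since $Q^*$ is a block, every segment from $y_Q$ to $\core(Q^*)$ meets
$E$, and the first point of $E$ on it belongs to $V_{K_k}(E)\cap Q^*$. The map
$x\mapsto(x-y_Q)/|x-y_Q|$ is $O(1/\delta)$-Lipschitz on $Q^*$, and it sends
$\core(Q^*)$ to a subset of $S^{d-1}$ of measure $\Omega(1)$. Hence
\[
\HH^{d-1}(V_{K_k}(E)\cap Q^*)=\Omega(\delta^{d-1}).
\]
The cubes $Q^*$ are disjoint and closed, so
$\HH^{d-1}(V_{K_k}(E))=\Omega(W\delta^{d-1-s})$. For small $r$, the lower bound
follows by taking the $k$ for which $r\le\frac{b^{-k}}{2b}<br$.
\end{proof}

\begin{thebibliography}{AJJRS}

\bibitem[AJJRS]{AJJRS}
I. Arhosalo, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, M. Rams and P. Shmerkin,
\emph{Visible parts of fractal percolation},
Proc. Edinb. Math. Soc. (2) \textbf{55} (2012), 311--331; arXiv:0911.3931.

\bibitem[AN]{AN}
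K. B. Athreya and P. E. Ney, \emph{Branching Processes}, Springer, 1972.

\bibitem[CFM]{CFM}
L. A. Caffarelli, M. Feldman and R. J. McCann,
\emph{Constructing optimal maps for Monge's transport problem as a limit of
strictly convex costs}, J. Amer. Math. Soc. \textbf{15} (2002), 1--26.

\bibitem[CGGK]{CGGK}
J. T. Cox, A. Gandolfi, P. S. Griffin and H. Kesten,
\emph{Greedy lattice animals I: upper bounds},
Ann. Appl. Probab. \textbf{3} (1993), 1151--1169.

\bibitem[D]{D}
D. D\k{a}browski, \emph{Visible parts and slices of Ahlfors regular sets},
Discrete Anal. (2024), Paper No. 17.

\bibitem[FF]{FF}
K. J. Falconer and J. M. Fraser,
\emph{The visible part of plane self-similar sets},
Proc. Amer. Math. Soc. \textbf{141} (2013), 269--278.

\bibitem[G]{G}
G. Grimmett, \emph{Percolation}, second edition, Springer, 1999.

\bibitem[HJL]{HJL}
Y. He, C. Jian and Y. Liang, \emph{Visibility problem in higher dimensions},
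preprint (2026), arXiv:2609.35388.

\bibitem[H]{H}
W. Hoeffding, \emph{Probability inequalities for sums of bounded random
variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[JJMO]{JJMO}
E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, P. MacManus and T. C. O'Neil,
\emph{Visible parts and dimensions}, Nonlinearity \textbf{16} (2003), 803--818.

\bibitem[KMP]{KMP}
E. Kuure, M. Myllyoja and A. Py\"or\"al\"a,
\emph{Visible parts and projections of the affine fractal percolation},
preprint (2026), arXiv:2610.21768.

\bibitem[MW]{MW}
R. D. Mauldin and S. C. Williams,
\emph{Random recursive constructions: asymptotic geometric and topological
properties}, Trans. Amer. Math. Soc. \textbf{295} (1986), 325--346.

\bibitem[O1]{O1}
T. Orponen, \emph{On the dimension of visible parts},
J. Eur. Math. Soc. \textbf{25} (2023), 1969--1983.

\bibitem[O2]{O2}
T. Orponen, \emph{Planar sets with large visible parts},
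preprint (2026), arXiv:2606.29839.

\bibitem[RS]{RS}
M. Rams and K. Simon, \emph{Projections of fractal percolations},
Ergodic Theory Dynam. Systems \textbf{35} (2015), 530--545.

\bibitem[SS]{SS}
P. Shmerkin and V. Suomala,
\emph{Spatially independent martingales, intersections, and applications},
Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1195.

\bibitem[SV]{SV}
K. Simon and L. V\'ag\'o,
\emph{Projections of Mandelbrot percolation in higher dimensions},
arXiv:1407.2225.

\end{thebibliography}

\end{document}
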